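\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathbf m}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{Lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Def}{Definition}
\numberwithin{equation}{section}

\title{The non-crossing rule for many-electron Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the multiple eigenvalues of the Hamiltonian of $N$ particles in $\R^3$ with Coulomb repulsion, the parameter being the external one-body potential. We prove that degeneracies have at least the codimension predicted by von Neumann and Wigner. In particular, for a generic potential every bound state energy of $N$ electrons belongs to a single spin multiplet. For given total spin, the potentials whose bound state energies are all simple form a dense and path connected set.
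\end{abstract}

\section{Introduction}

This paper is concerned with the size of the set of parameters at which a family of operators has a multiple eigenvalue. For real symmetric matrices, von Neumann and Wigner \cite{NW} found that an eigenvalue of multiplicity $m$ costs $m(m+1)/2-1$ conditions. From this count comes the non-crossing rule of quantum mechanics: energy levels of the same symmetry do not meet when one parameter is varied. The count presupposes that the available perturbations move the relevant matrix elements independently. For Laplace and Schr\"odinger operators, results of this kind are known when the coefficients may be varied freely on the space where the eigenfunctions live, or freely subject to a symmetry. See \cite{Al,Uh,Ar,CdV,Te,GK} and \cite{Ze,MS}.

\medskip

For a system of electrons this freedom is absent. The eigenfunctions live on $\R^{3N}$, the interaction is prescribed, and only a function of three variables can be varied. The Hamiltonian is
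\begin{equation}\label{H}
H(v)=\sum_{j=1}^N\big(-\Delta_j+v(x_j)\big)+W,\qquad
W=\sum_{i<j}\frac1{|x_i-x_j|},
\end{equation}
where $N\ge2$ and $v$ belongs to the space $\mathcal V=L^{3/2}(\R^3)+L^\infty(\R^3)$ of real potentials used in density functional theory \cite{Li}. We let $v$ range over
\[
\mathcal P=v_*+\mathcal B .
\]
Here $v_*\in\mathcal V$, and $\mathcal B$ is any real Banach space which contains $C_c^\infty(\R^3)$ and is continuously embedded in $\mathcal V$. For instance, one may take $\mathcal P=\mathcal V$, or let $v_*$ be the potential of fixed nuclei and $\mathcal B$ a weighted Sobolev space.

For an irreducible orthogonal representation $\tau$ of the symmetric group $S_N$ on a real space $E_\tau$, let $H_\tau(v)$ be the operator \eqref{H} on the {\em sector}
\[
\mathcal H_\tau=\{\Psi\in L^2(\R^{3N},E_\tau)\,|\,\Psi(\pi X)=\tau(\pi)\Psi(X)\ \ \forall\pi\in S_N\}.
\]
A {\em level} of $H_\tau(v)$ is an eigenvalue below its essential spectrum. Electrons of total spin $S$ correspond to the Young diagram with columns of lengths $N/2\pm S$. In that sector a simple level is a single multiplet of $2S+1$ states.

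\begin{Def}
Let $\m=(m_\tau)$ be a family of non-negative integers with $\sum m_\tau\ge2$. We denote by $\mathcal D_\m$ the set of potentials $v$ for which some number $\lambda$ is a level of $H_\tau(v)$ of multiplicity $m_\tau$ for every $\tau$ with $m_\tau>0$. Such a $\lambda$ is said to be of {\em type} $\m$. We put
\[
c(\m)=\sum_\tau\frac{m_\tau(m_\tau+1)}2-1 .
\]
\end{Def}

\begin{thm}\label{main}
The set $\mathcal D_\m\cap\mathcal P$ is contained in a countable union of real-analytic submanifolds of $\mathcal P$ of codimension $c(\m)$.
\end{thm}

\begin{rem}
Without the term $W$ the theorem is false, and in general the number $c(\m)$ cannot be increased. See Appendix B. The theorem concerns variations of the external potential. It makes no claim about a prescribed finite-dimensional family, such as the one obtained by moving nuclei.
\end{rem}

Denote by $\mathcal S_\tau$ the set of $v\in\mathcal P$ for which all levels of $H_\tau(v)$ are simple.

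\begin{thm}\label{conn}
(i) For $v$ in a residual subset of $\mathcal P$, all levels in all sectors are simple and no two sectors have a level in common.

(ii) Each $\mathcal S_\tau$ is path connected. More precisely, if $(v_t)_{0\le t\le1}$ is a $C^1$ path in $\mathcal P$ with end points in $\mathcal S_\tau$, there are arbitrarily small $b\in\mathcal B$ such that $v_t+t(1-t)b\in\mathcal S_\tau$ for all $t$.

(iii) A $C^1$ family in $\mathcal P$ with fewer than $c(\m)$ parameters can be made disjoint from $\mathcal D_\m$ by adding an arbitrarily small fixed $b\in\mathcal B$.
\end{thm}

\begin{cor}\label{gs}
Among the potentials in $\mathcal P$ for which the ground state energy of $N$ electrons lies below the essential spectrum, those whose ground state is a single spin multiplet form an open and dense set.
\end{cor}

Our starting point is the method of Kappeler, Lohrmann and Topalov \cite{KLT} for Zakharov-Shabat operators. They enclose the potentials with a multiple eigenvalue in the zero set of an analytic function, built from power sums over a cluster of eigenvalues. They then bound the codimension by means of a gradient which is a product of eigenfunctions, and deform paths away from the resulting submanifolds.

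For \eqref{H} the gradients are products of eigenfunctions integrated over all particles but one. Such an integral can vanish identically, as it does for two Slater determinants differing in two orbitals. We therefore use derivatives of the averaging function of arbitrary order (Appendix A). If a degeneracy had too small a codimension, these derivatives would satisfy an identity that survives analytic continuation to large potentials. In Section 3 we continue it to a box to which a ring of small, weakly coupled cells is attached. A particle going once around the ring acts on the other particles, through $W$, by a product of semigroups. These products separate all states, which gives a contradiction. Section 2 contains the set-up, and Section 4 the proofs of Theorem \ref{conn} and Corollary \ref{gs}.

\medskip

The validity of the non-crossing rule for electrons has long been debated \cite{NB,LH}, and Heilmann and Lieb \cite{HL} showed that it fails in the Hubbard model of benzene. The closest earlier work is that of Ullrich and Kohn \cite{UK}, who counted the conditions for a degenerate ground state in the space of potentials on a finite lattice. Penz and van Leeuwen \cite{PL} examined that count and its exceptions. Garrigue \cite{Ga} proved that the binding potentials in the continuum form a path connected set. Positivity gives simplicity of the bosonic ground state, and of lowest states in one dimension \cite{LM}. Beyond the cases covered by positivity we know of no earlier proof of Corollary \ref{gs}.

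Several devices in the proof are borrowed. Carrying a multiplicity through a singular limit goes back to Colin de Verdi\`ere \cite{CdV87}. Weak links are approximated by potentials in \cite{CS,ENZ}. High-energy auxiliary states are used to produce effective interactions in \cite{KKR,SV}. The argument of Appendix A is a form of Boardman's Jacobian extensions \cite{Bo}.

\section{Set-up}

\noindent{\it Symmetry:} Fix $\m$ and write $m=\sum m_\tau$ and $c=c(\m)$. From now on $H(v)$ acts on the direct sum of the sectors with $m_\tau>0$, that is, on equivariant functions with values in $E=\bigoplus_{m_\tau>0}E_\tau$. The same convention applies to $N$-particle operators on other domains. Let $\mathcal M$ be the space of real symmetric block diagonal matrices with blocks of sizes $m_\tau$. Then
\[
\dim\mathcal M=c+1 .
\]
Bases $\Psi_1,\dots,\Psi_m$ of eigenspaces of type $\m$ are always real, orthonormal and adapted to the sectors. If $\Psi_a$ belongs to the sector $\tau$, let $\Psi_{a,\nu}$ be its components in an orthonormal basis of $E_\tau$. The representations of $S_N$ are absolutely irreducible over $\R$. Hence, by Schur's lemma, the scalar functions $\Psi_{a,\nu}$ are non-zero and mutually orthogonal.

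\medskip

\noindent{\it Averaging functions:} Denote by $\mu_1\le\mu_2\le\cdots$ the min-max values of an operator, and put $\mu_0=-\infty$. For $J=\{j_0+1,\dots,j_0+m\}$ let $\mathcal U_J$ be the open set of $v\in\mathcal V$ for which $H(v)$ satisfies $\mu_{j_0}<\mu_{j_0+1}$ and $\mu_{j_0+m}<\mu_{j_0+m+1}$. Following \cite{KLT}, we form
\begin{equation}\label{G}
G=m\sum_{j\in J}\mu_j^2-\Big(\sum_{j\in J}\mu_j\Big)^2=\sum_{i<j,\ i,j\in J}(\mu_i-\mu_j)^2 .
\end{equation}
Potentials in $\mathcal V$ are form bounded with relative bound zero. The power sums in \eqref{G} are traces of contour integrals of the resolvent, so $G$ is real-analytic on $\mathcal U_J$ \cite[Ch. VII]{Ka}. Every $v\in\mathcal D_\m$ is a zero of $G$ in some $\mathcal U_J$.

Choose $u_1,u_2,\ldots\in C_c^\infty(\R^3)$ with dense span in $L^{3/2}$, and write $\partial_i$ for the derivative in the direction $u_i$. Let $\mathcal F_J$ be the set of polynomials, with integer coefficients, in $G$ and its iterated derivatives $\partial_{i_1}\cdots\partial_{i_p}G$. This set is countable.

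\medskip

\noindent{\it Rings:} Let $Q=(-L,L)^3$ and $L/\ell\in\mathbb N$. A {\em ring} of mesh $\ell$ is a sequence $C_1,\dots,C_k$, $k\ge2$, of distinct open cubes of the grid $\ell\mathbb Z^3$ lying outside $Q$, with the following property. If we put $C_0=C_{k+1}=Q$, then for $0\le i\le k$ the cells $C_i$ and $C_{i+1}$ meet along a square $I_i$ of side $\ell$.

Let $\Omega=Q\cup C_1\cup\dots\cup C_k$, a disconnected open set. Let $v_\Omega$ be a bounded potential on $\Omega$, equal to a constant $e_i$ on each $C_i$, $1\le i\le k$. For $\kappa=(\kappa_0,\dots,\kappa_k)$, the {\em ring operator} is defined by the form
\begin{equation}\label{ring}
\int_{\Omega^N}\Big(|\nabla\Psi|^2+\Big(\sum_jv_\Omega(x_j)+W\Big)|\Psi|^2\Big)
+\sum_{i=0}^k\kappa_i\sum_{j=1}^N\int_{x_j\in I_i}|[\Psi]|^2
\end{equation}
on $H^1(\Omega^N)$. Here $[\Psi]$ is the difference of the traces from $C_{i+1}$ and $C_i$, and the variables other than $x_j$ range over $\Omega$. By the trace inequality this is an analytic family of forms, also at $\kappa=0$.

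\medskip

\noindent{\it Ring matrices:} Let $w\in L^\infty(Q)$. Suppose that the Neumann realization of $H(w)$ on $Q^N$ has an eigenvalue $\lambda_0$ of type $\m$, with basis $\Psi_1,\dots,\Psi_m$. Let $\mathcal K=L^2(Q^{N-1})$, with no symmetry imposed. Let $H'$ be the Neumann Hamiltonian on $\mathcal K$ of $N-1$ particles in the potential $w$, and put
\[
U_z=\sum_{j=2}^N|x_j-z|^{-1},\qquad z\in\R^3 .
\]
By Hardy's inequality $W\Psi_a\in L^2$, so $\Psi_a\in H^2(Q^N)$. Since $Q$ has dimension three, $y\mapsto\Psi_a(y)=\Psi_a(y,\cdot)$ is continuous from $\overline Q$ to $\mathcal K\otimes E$.

Given a ring, let $H_i=-\Delta_z+H'+U_z$ on $L^2(C_i,\mathcal K)$, with Neumann conditions. For $e>\lambda_0+N\|w\|_\infty$ put
\[
T_i(e)=\tr_{I_i}(H_i+e-\lambda_0)^{-1}\tr_{I_{i-1}}^*:\ L^2(I_{i-1},\mathcal K)\to L^2(I_i,\mathcal K),
\]
where $\tr_I$ is the trace on $I$. The {\em ring matrix} $R\in\mathcal M$ is the symmetric part of the matrix
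\begin{equation}\label{R}
\big\langle\tr_{I_k}\Psi_a,\ T_k(e_k)\cdots T_1(e_1)\tr_{I_0}\Psi_b\big\rangle ,\qquad 1\le a,b\le m .
\end{equation}

\section{Proof of Theorem \ref{main}}

We deduce the theorem from the following pointwise statement.

\begin{thm}\label{local}
Let $v\in\mathcal U_J$, and suppose that the values $\mu_j$, $j\in J$, form one level $\lambda$ of type $\m$. Then there are $f_1,\dots,f_c\in\mathcal F_J$ vanishing at $v$, and indices $i_1,\dots,i_c$, such that $\det(\partial_{i_a}f_b(v))\ne0$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
For each choice of $J$, $f_1,\dots,f_c$ and $i_1,\dots,i_c$ consider
\begin{equation}\label{Y}
Y=\{v\in\mathcal P\cap\mathcal U_J\,|\,f_1(v)=\dots=f_c(v)=0,\ \det(\partial_{i_a}f_b(v))\ne0\}.
\end{equation}
As $u_i\in\mathcal B$, this is a real-analytic submanifold of codimension $c$. There are countably many choices, and by Theorem \ref{local} these sets cover $\mathcal D_\m\cap\mathcal P$.
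\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Suppose that the assertion fails. Apply Lemma \ref{jac} to $b\mapsto G(v+b)$ on $L^{3/2}$ and renumber the $u_i$. We obtain an integer $0\le d<c$ and $f=(f_1,\dots,f_d)\in\mathcal F_J^d$ such that
\begin{equation}\label{hyp}
\begin{gathered}
f(v)=0,\qquad\det(\partial_af_b(v))_{a,b\le d}\ne0,\\
G(v+b)=0\ \text{ for all small }b\in L^{3/2}\text{ with }f(v+b)=0 .
\end{gathered}
\end{equation}
Proposition \ref{transfer} below then gives data for which all ring matrices lie in a subspace of dimension at most $d+1<\dim\mathcal M$. This contradicts Proposition \ref{span}.
\end{proof}

We turn to the two propositions.

\begin{pr}\label{transfer}
Assume \eqref{hyp}. Then there are $Q,w,\lambda_0$ as in Section 2, a number $e_*$, and a subspace $\mathcal M'\subseteq\mathcal M$ of dimension at most $d+1$, which contains the ring matrix of every ring with all $e_i\ge e_*$.
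\end{pr}

\begin{proof}
The unbounded part of $v$ can be removed by an arbitrarily small $b\in L^{3/2}$. A small correction in the span of $u_1,\dots,u_d$ then restores $f=0$. The new potential again satisfies \eqref{hyp} and has a level of type $\m$. So we may assume that $v$ is bounded.

\medskip

{\em Step 1: A defect function.} Choose $n\ge d$ such that $f$ involves only $\partial_1,\dots,\partial_n$. For $s\in\mathbb C^n$ put
\[
S(s)=\sum_{j=1}^N\sum_{i=1}^ns_iu_i(x_j).
\]
Choose $g>0$ such that $\lambda$ is the only point of the spectrum of $H(v)$ in $[\lambda-5g,\lambda+5g]$. Choose $\rho>0$ such that $\|S(s)\|_\infty\le g$ for $|s|\le\rho$. Put $\Lambda=\lambda+4g$.

Let $A$ be a self-adjoint, semibounded $N$-particle operator, possibly on another domain or in a weighted space. We call $A$ {\em close} if, in each sector, for all $j$ and all real $s$ with $|s|\le\rho$,
\[
\big|\min\{\mu_j(A+S(s)),\Lambda\}-\min\{\mu_j(H(v)+S(s)),\Lambda\}\big|\le\eta .
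\]
The number $\eta<g$ will be fixed in a moment.

If $A$ is close, the circle $|z-\lambda|=2g$ lies in the resolvent set of $A+S(s)$ for all complex $|s|\le\rho$. It encloses $m_\tau$ eigenvalues in the sector $\tau$. Formula \eqref{G}, applied to these $m$ eigenvalues, defines a holomorphic function $G_A(s)$ which is bounded independently of $A$. Let $f_A(s)$ be obtained from $G_A$ by the differential polynomials that define $f$.

By Vitali's theorem, $G_A\to G_{H(v)}$ locally uniformly in $|s|<\rho$ as $\eta\to0$, uniformly with respect to $A$. We can therefore fix $\eta$, and a ball about $0$ in $\R^d\times\{0\}\subseteq\R^n$, such that for every close $A$ the map $f_A$ has exactly one zero $\sigma(A)$ in this ball, and this zero is non-degenerate. Put
\[
\Theta(A)=G_A(\sigma(A)).
\]
For $d=0$ we read $\sigma(A)=0$. The implicit function theorem and Vitali's theorem give two properties:
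\begin{itemize}
\item[(a)] $\Theta$ is real-analytic along analytic families of close operators.
\item[(b)] If $A_p$ and $A$ are close, and the $m$ enclosed eigenvalues of $A_p+S(s)$ converge to those of $A+S(s)$ for each real $s$, then $\Theta(A_p)\to\Theta(A)$.
\end{itemize}
By \eqref{hyp}, $\Theta(H(v+b))=0$ for small $b\in L^{3/2}$.

\medskip

{\em Step 2: Large potentials.} Let $B$ be a ball containing the supports of $u_1,\dots,u_n$, and let $H_B$ be the Dirichlet realization of $H(v)$ on $B^N$. As $B$ grows, the min-max values of $H_B+S(s)$ decrease to those of $H(v)+S(s)$. Only finitely many of them matter, and they are uniformly Lipschitz in $s$. So we can fix $B$ such that $H_B$ is close.

Let $q\ge0$ be bounded and vanish on $B$. The min-max values of $H(v+q)+S(s)$ lie between those of $H(v)+S(s)$ and $H_B+S(s)$, so $H(v+q)$ is close. We claim that
\begin{equation}\label{pot}
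\Theta(H(v+q))=0 .
\end{equation}
If $q$ has compact support, then $\Theta(H(v+tq))$ is analytic on $[0,1]$ and vanishes for small $t$, which gives \eqref{pot}. In general let $q_p=q1_{|x|<p}$. The resolvents converge strongly as $p\to\infty$, and so do the spectral projections of the cluster. These projections all have rank $m$, so they converge in norm. Now (b) applies.

\medskip

{\em Step 3: Weights.} Fix a cube $Q\supset\overline B$. Let $H_Q$ be the Neumann realization of $H(v+T1_{Q\setminus B})$ on $Q^N$. As $T\to\infty$, the min-max values of $H_Q+S(s)$ increase to those of $H_B+S(s)$. Fix $T>0$ so large that $H_Q$ is close and
\[
T':=T-N\|v\|_\infty-g>\Lambda .
\]
Let $q$ be bounded, with $q=0$ on $B$ and $q\ge T$ outside $B$. Let $\omega>0$ be smooth on $\R^3$ and equal to $1$ on $Q$ and near infinity. Denote by $A(\omega,q)$ the operator of the form
\[
\int\Big(|\nabla\Psi|^2+\Big(\sum_j(v+q)(x_j)+W\Big)|\Psi|^2\Big)\prod_j\omega(x_j)\,dX
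\]
in $L^2(\prod_j\omega(x_j)\,dX)$. Outside $Q^N$ the potential energy, including $S(s)$, is at least $T'$. Dropping the kinetic energy there gives the first of the inequalities
\begin{equation}\label{sandwich}
\min\{\mu_j(H_Q+S(s)),T'\}\le\mu_j(A(\omega,q)+S(s))\le\mu_j(H_B+S(s)).
\end{equation}
The second follows by using test functions supported in $B^N$. Thus $A(\omega,q)$ is close for every $\omega$.

Multiplication by $\prod_j\omega(x_j)^{t/2}$ transforms $A(\omega^t,q)$ into $H(v+q_t)$, where
\[
q_t=q+\omega^{-t/2}\Delta\omega^{t/2}.
\]
This potential is a polynomial in $t$. For small $t$ it is non-negative and vanishes on $B$. By \eqref{pot} and (a),
\begin{equation}\label{weight}
\Theta(A(\omega,q))=0 .
\end{equation}

\medskip

{\em Step 4: Rings.} Fix a ring and numbers $e_i\ge T+\|v\|_\infty$. Let $A_\kappa$ be the ring operator \eqref{ring} with $v_\Omega=v+T1_{Q\setminus B}$ on $Q$. When all $\kappa_i\ge0$, it satisfies \eqref{sandwich} for the same reasons, and hence is close. We show that
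\begin{equation}\label{thetaring}
\Theta(A_\kappa)=0\qquad\text{if all }\kappa_i>0 .
\end{equation}

Put $q=0$ on $B$, $q=e_i-v$ on $C_i$, and $q=T$ elsewhere. Let $\Omega_\varepsilon$ be the union of $Q$ and the cubes concentric with $C_1,\dots,C_k$ of side $\ell-2\varepsilon$. Join consecutive cells of $\Omega_\varepsilon$ across $I_i$ by a slab of cross section $(\ell-2\varepsilon)^2$ and thickness $\delta_i\in\{\varepsilon,2\varepsilon\}$. The slabs are disjoint.

Let $\chi_\varepsilon$ equal $1$ on $\Omega_\varepsilon$, $\kappa_i\delta_i$ on the $i$-th slab, and $0$ elsewhere. Fix a ball $B'\supset\overline\Omega$. For small $\varepsilon$ choose a smooth $\omega_\varepsilon>0$, equal to $1$ near infinity, such that
\[
\chi_\varepsilon\le\omega_\varepsilon\le1,\qquad\int_{B'}(\omega_\varepsilon-\chi_\varepsilon)\le\varepsilon^3 .
\]
By \eqref{weight} and (b), it suffices to show that $\mu_j(A(\omega_\varepsilon,q)+S(s))\to\mu_j(A_\kappa+S(s))$ for $j\in J$ and real $s$.

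For the upper bound, take a finite-dimensional space $V$ of functions on $\Omega$ that are smooth up to the boundary of each cell. Restrict the elements of a basis of $V$ to $\Omega_\varepsilon$ and interpolate linearly across the slabs. Then extend them to uniformly bounded functions, supported in $B'$, with Lipschitz constants $O(1/\varepsilon)$. For the extensions $\phi_\varepsilon,\psi_\varepsilon$ of $\phi,\psi\in V$ we have
\[
\int\omega_\varepsilon\phi_\varepsilon\psi_\varepsilon\to\int_\Omega\phi\psi,\qquad
\int\omega_\varepsilon\nabla\phi_\varepsilon\cdot\nabla\psi_\varepsilon\to
\int_\Omega\nabla\phi\cdot\nabla\psi+\sum_i\kappa_i\int_{I_i}[\phi][\psi].
\]
Apply the extension in each variable to the equivariant elements of $V^{\otimes N}\otimes E$. Their norms and kinetic energies converge by these formulas. Their potential energies converge because $W$ is locally square integrable. As $V$ varies, such elements are dense in the domain of \eqref{ring}. The min-max principle gives the upper bound.

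For the lower bound, the Cauchy-Schwarz inequality gives, on every segment crossing the $i$-th slab,
\[
\int_0^{\delta_i}\omega_\varepsilon|\phi'|^2\ge\kappa_i|\phi(\delta_i)-\phi(0)|^2 .
\]
Use this where one particle is in a slab and the others are in $\Omega_\varepsilon$. Outside $\Omega_\varepsilon^N$, drop the remaining kinetic energy and bound the potential energy below by $T'$. We obtain
\[
\mu_j(A(\omega_\varepsilon,q)+S(s))\ge\min\{\mu_j^\varepsilon,T'\},
\]
where $\mu_j^\varepsilon$ is the min-max value of the form \eqref{ring} on $\Omega_\varepsilon^N$, with $S(s)$ added and the jumps taken across the slabs. Dilate each small cube onto $C_i$. The first $j$ normalized eigenfunctions are then bounded in $H^1(\Omega^N)$. Along a subsequence they converge weakly in $H^1$, strongly in $L^2$ and almost everywhere, and their traces converge in $L^2$. Weak lower semicontinuity, together with Fatou's lemma for $W\ge0$, gives $\liminf\mu_j^\varepsilon\ge\mu_j(A_\kappa+S(s))$. This proves \eqref{thetaring}.

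\medskip

{\em Step 5: Expansion at $\kappa=0$.} The functions $\sigma(\kappa)=\sigma(A_\kappa)$ and $\Theta(A_\kappa)$ extend analytically to a full neighborhood of $\kappa=0$. By \eqref{thetaring} the second vanishes there.

The operator $A_0+S(s)$ is the direct sum of $H_Q+S(s)$ and an operator bounded below by $T'$. Hence $\sigma^0=\sigma(0)=\sigma(H_Q)$ does not depend on the ring or on the $e_i$. Moreover $H_Q+S(\sigma^0)$ has an eigenvalue $\lambda_0$ of type $\m$. We take this $\lambda_0$, with a basis $\Psi_a$, and put
\[
w=v+T1_{Q\setminus B}+\sum_i\sigma^0_iu_i .
\]
Choose $e_*\ge T+\|v\|_\infty$ with $e_*>\lambda_0+N\|w\|_\infty$. Let $\mathcal M'$ be spanned by the identity and the $d$ matrices $\big(\langle\Psi_a,\partial_{s_i}S\,\Psi_b\rangle\big)$, $1\le i\le d$.

Write $A_\kappa=A_0+\sum\kappa_iL_i$ in the sense of forms, and put $Z=S(s-\sigma^0)+\sum\kappa_iL_i$. Let $\mathcal R(z)$ be the resolvent $(A_0+S(\sigma^0)-z)^{-1}$ on the orthogonal complement of the $\Psi_a$, extended by zero. The Schur complement of $A_\kappa+S(s)-z$ is the matrix
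\begin{equation}\label{F}
F_{ab}(\kappa,s,z)=(\lambda_0-z)\delta_{ab}+\sum_{p\ge0}(-1)^p\big\langle\Psi_a,Z(\mathcal R(z)Z)^p\Psi_b\big\rangle .
\end{equation}
It is analytic near $(0,\sigma^0,\lambda_0)$. For real parameters, $\dim\ker F$ is the multiplicity of $z$ as an eigenvalue. Thus the cluster consists of the $m$ zeros of $\det F$ near $\lambda_0$, and its power sums are
\begin{equation}\label{sums}
\frac1{2\pi i}\oint z^p\,\partial_z\log\det F\,dz .
\end{equation}
Let $z(\kappa)$ be the mean of the cluster at $s=\sigma(\kappa)$. Since $\Theta(A_\kappa)=0$,
\begin{equation}\label{F0}
F(\kappa,\sigma(\kappa),z(\kappa))=0 .
\end{equation}

We write $\equiv$ for equality modulo the ideal generated by $\kappa_0^2,\dots,\kappa_k^2$, and put
\[
\Pi=\kappa_0\kappa_1\cdots\kappa_k,\qquad\kappa'=(\kappa_0,0,\dots,0,\kappa_k).
\]
The operators $S$ and $\mathcal R(z)$ preserve the number of particles in each cell. Each $L_i$ is the sum of three parts. One preserves these numbers, one moves a particle from $C_i$ to $C_{i+1}$, and one moves a particle back.

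Consider a term of \eqref{F} in which each $L_i$ occurs at most once. It begins and ends with all particles in $Q$, so the flux through $I_i$ is the same for all $i$. If this flux is zero, no particle leaves $Q$, and only $L_0$ and $L_k$ can occur. Otherwise all $L_i$ occur. A particle can leave a small cube only after entering it, so a single particle passes through $C_1,\dots,C_k$ in this order or in the reverse order. Therefore
\begin{equation}\label{adm}
F(\kappa,s,z)\equiv F(\kappa',s,z)+\Pi F_\Pi(s,z)
\end{equation}
for some $F_\Pi$. Each move contributes minus the product of two trace maps. There are $N$ choices of the particle and two directions. Comparing with \eqref{R}, we find
\[
F_\Pi(\sigma^0,\lambda_0)=-2NR .
\]

Since $\kappa_i\Pi\equiv0$ for all $i$, the shape \eqref{adm} is preserved by analytic operations, and by differentiation and integration in $s$ and $z$. By \eqref{sums} it passes to $G_{A_\kappa}$ and to $f_{A_\kappa}$. Let $f_\Pi$ be the coefficient of $\Pi$ in the latter. Put $\sigma_\Pi=-(Df)^{-1}f_\Pi$, evaluated at $\kappa=0$, $s=\sigma^0$, where $Df$ is the Jacobian in $s_1,\dots,s_d$. Then
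\[
f_{A_\kappa}\big(\sigma(\kappa')+\Pi\sigma_\Pi\big)\equiv0 .
\]
As $Df$ is invertible, $\sigma(\kappa)\equiv\sigma(\kappa')+\Pi\sigma_\Pi$. It follows that $z(\kappa)\equiv z(\kappa')+\Pi z_\Pi$ for some number $z_\Pi$. The coefficient of $\Pi$ in \eqref{F0} is therefore
\[
-2NR_{ab}+\langle\Psi_a,S(\sigma_\Pi)\Psi_b\rangle-z_\Pi\delta_{ab}=0 .
\]
Since $\sigma_\Pi\in\R^d\times\{0\}$, this shows that $R\in\mathcal M'$.
\end{proof}

\begin{pr}\label{span}
Let $Q,w,\lambda_0$ be as in Section 2 and let $e_*>\lambda_0+N\|w\|_\infty$. Then the ring matrices with all $e_i\ge e_*$ span $\mathcal M$.
\end{pr}

\begin{proof}
Let $\gamma\in\mathcal M$ be orthogonal to all these matrices. For $y,y'\in\partial Q$ and a bounded operator $O$ on $\mathcal K$ put
\[
\Phi_{y,y'}(O)=\sum_{a,b}\gamma_{ab}\langle\Psi_a(y'),O\Psi_b(y)\rangle .
\]
Let $y\ne y'$ be interior points of faces of $Q$. For $\zeta\notin\overline Q$ put $K_\zeta=H'+U_\zeta$. We first show that
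\begin{equation}\label{words}
\Phi_{y,y'}\big(e^{-\theta_pK_{\zeta_p}}\cdots e^{-\theta_1K_{\zeta_1}}\big)=0
\end{equation}
for all $p\ge0$, $\theta_l>0$ and $\zeta_l\notin\overline Q$. By continuity we may assume that the $\zeta_l$ are distinct.

For any ring, $T_i(e)$ is the Laplace transform, at $e-\lambda_0$, of
\[
P_i(t)=\tr_{I_i}e^{-tH_i}\tr_{I_{i-1}}^* .
\]
The trace inequality gives $\|P_i(t)\|\le Ct^{-1/2}e^{Ct}$. By uniqueness of the Laplace transform in each variable,
\begin{equation}\label{heat}
\sum_{a,b}\gamma_{ab}\big\langle\tr_{I_k}\Psi_a,P_k(t_k)\cdots P_1(t_1)\tr_{I_0}\Psi_b\big\rangle=0\qquad\text{for all }t_i>0 .
\end{equation}

Let $h^i_t(z,z')$ be the Neumann heat kernel of $C_i$. It is continuous and strictly positive on the closed cube. Let $K$ be $H'$ or one of the $K_\zeta$, and write $H_i=-\Delta_z+K+D_z$. Suppose that
\[
\|D_ze^{-sK}\|\le\beta s^{-1/2}\qquad\text{for }z\in C_i,\ 0<s\le t .
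\]
Expand $e^{-tH_i}$ in its Dyson series with respect to $D$, and use the semigroup property of $h^i$. The $\mathcal L(\mathcal K)$-valued kernel of $e^{-tH_i}$ then takes the form
\begin{equation}\label{dyson}
h^i_t(z,z')\big(e^{-tK}+\mathcal E_t(z,z')\big),\qquad
\|\mathcal E_t(z,z')\|\le e^{Ct}\sum_{r\ge1}\frac{(\beta\sqrt{\pi t})^r}{\Gamma(1+r/2)} .
\end{equation}
We use this in two cases. For $K=H'$ and $t\le1$, Hardy's inequality provides a $\beta$ independent of the cube, so $\mathcal E_t=O(\sqrt t)$. For $K=K_\zeta$ with $t$ fixed and $C_i$ within $O(\ell)$ of $\zeta$, we have $\|U_z-U_\zeta\|_\infty=O(\ell)$, so $\mathcal E_t=O(\ell)$.

Choose a simple polygonal arc from $y$ to $y'$, with edges parallel to the axes and interior outside $\overline Q$, which visits $\zeta_1,\dots,\zeta_p$ in this order. For small $\ell$ it can be followed by a ring. In this ring $I_0$ and $I_k$ are within $O(\ell)$ of $y$ and $y'$, and cubes $C_{i_1},\dots,C_{i_p}$ with $i_1<\dots<i_p$ are within $O(\ell)$ of the points $\zeta_l$.

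In \eqref{heat} put $t_{i_l}=\theta_l$ and give all other $t_i$ a common small value $t$. Use \eqref{dyson} with $K=K_{\zeta_l}$ in $C_{i_l}$, and with $K=H'$ in the other cubes. Divide by the positive number
\[
\int_{I_0\times\dots\times I_k}\prod_{i=1}^kh^i_{t_i}(z_i,z_{i-1}).
\]
The left side of \eqref{heat} becomes an average with respect to a probability measure on $I_0\times\dots\times I_k$. Let $t\to0$ with the ring fixed, and use the strong continuity of $e^{-tH'}$. We find that the left side of \eqref{words} is bounded by a constant, independent of $\ell$, times
\[
\ell+\max_a\sup_{z\in I_0}\|\Psi_a(z)-\Psi_a(y)\|+\max_a\sup_{z\in I_k}\|\Psi_a(z)-\Psi_a(y')\| .
\]
This tends to zero with $\ell$, which proves \eqref{words}.

The products in \eqref{words} span a unital $*$-algebra. By Lemma \ref{comm} below and the bicommutant theorem, its weak closure contains every bounded operator on $\mathcal K$ that commutes with $S_{N-1}$. One such operator is
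\[
O_{y,y'}=\sum_{a,b}\gamma_{ab}\sum_\nu|\Psi_{a,\nu}(y')\rangle\langle\Psi_{b,\nu}(y)| ,
\]
where $a,b$ run over pairs in the same sector. Indeed, the $\Psi_a$ are equivariant and the representations are orthogonal. Now $\Phi_{y,y'}$ is weakly continuous, and $\Phi_{y,y'}(O_{y,y'})$ is the square of the Hilbert-Schmidt norm of $O_{y,y'}$. Hence $O_{y,y'}=0$. For two disjoint open squares $I,I'$ in faces of $Q$ this gives
\begin{equation}\label{tensor}
\sum_{a,b}\gamma_{ab}\sum_\nu\tr_{I'}\Psi_{a,\nu}\otimes\tr_I\Psi_{b,\nu}=0 .
\end{equation}

Finally, the functions $\tr_I\Psi_{a,\nu}$ are linearly independent. Suppose that a linear combination $\psi$ of the $\Psi_{a,\nu}$ has zero trace on $I\times Q^{N-1}$. It also satisfies the Neumann condition there, so its extension by zero across this set solves the eigenvalue equation. The potential is locally bounded away from the collision set, which has codimension three and does not disconnect the domain. An $H^2_{loc}$ function on a connected open set which satisfies $|\Delta\psi|\le C|\psi|$ locally, and vanishes on an open subset, vanishes identically \cite[Theorem XIII.63]{RS}. So $\psi=0$, and the combination is trivial by the orthogonality noted in Section 2. The same holds for $I'$. Thus \eqref{tensor} implies $\gamma=0$.
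\end{proof}

The following lemma is the place where the interaction is indispensable.

\begin{Lm}\label{comm}
A bounded operator $M$ on the complexification of $\mathcal K$ which commutes with $e^{-tK_\zeta}$ for all $t>0$ and $\zeta\notin\overline Q$ is a linear combination of permutations of the variables.
\end{Lm}

\begin{proof}
The operators $K_\zeta$ have a common domain, so $M$ commutes with $U_\zeta-U_{\zeta'}$. Letting $\zeta'\to\infty$, we see that $M$ commutes with every $U_\zeta$, and hence with $H'$.

The values $U_\zeta(X)$, $\zeta\notin\overline Q$, determine $X\in\overline Q^{N-1}$ up to a permutation. To see this, continue analytically in $\zeta$ and read off the singularities. By the Stone-Weierstrass theorem, $M$ commutes with multiplication by all continuous symmetric functions. Since $S_{N-1}$ acts freely off the collision set, there are bounded functions $b_\pi$ with
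\[
(M\psi)(X)=\sum_\pi b_\pi(X)\psi(\pi^{-1}X).
\]
Let $D\subset Q^{N-1}$ be a ball away from the collision set, so small that its permuted images are disjoint. The operators $M$ and $M^*$ preserve the form domain $H^1$ of $H'$, and the form $h'$ of $H'$ satisfies $h'(M\psi,\psi')=h'(\psi,M^*\psi')$. Take $\psi=\phi\circ\pi$ and $\psi'=\phi'$ with real $\phi,\phi'\in C_c^\infty(D)$. Then $b_\pi\in H^1_{loc}(D)$. The potential terms cancel, and we are left with
\[
\int\nabla b_\pi\cdot(\phi\nabla\phi'-\phi'\nabla\phi)=0 .
\]
Choosing for $\phi'$ the product of $\phi$ and a coordinate gives $\int\phi^2\nabla b_\pi=0$ for all $\phi$. So $b_\pi$ is locally constant off the collision set. The complement of that set is connected, and therefore $b_\pi$ is constant.
\end{proof}

\section{Proof of Theorem \ref{conn}}

\begin{proof}[Proof of Theorem \ref{conn}]
We have $c(\m)\ge1$ for all $\m$. Each set \eqref{Y} is closed in an open set and has empty interior, so it is nowhere dense. There are countably many types $\m$, and (i) follows.

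For (ii) and (iii), let $t\mapsto v_t$ be a $C^1$ family on a second countable manifold $P$ of dimension $p<c(\m)$, and let $\chi>0$ be a $C^1$ function on $P$. Given $\varepsilon>0$, choose $\varepsilon_i>0$ with $\sum\varepsilon_i\|u_i\|_{\mathcal B}<\varepsilon$. Put
\[
b=\sum_i\alpha_i\varepsilon_iu_i ,
\]
where the $\alpha_i$ are independent and uniformly distributed in $[-1,1]$.

Fix a set $Y$ as in \eqref{Y}, and fix all $\alpha_i$ except $\alpha_{i_1},\dots,\alpha_{i_c}$. By the condition on the determinant, the points $(t,\alpha_{i_1},\dots,\alpha_{i_c})$ with $v_t+\chi(t)b\in Y$ form a $C^1$ submanifold of dimension $p$ of $P\times\R^c$. Its projection to $\R^c$ has measure zero. The set of all sequences $\alpha$ for which the perturbed family meets $Y$ is $\sigma$-compact, hence measurable, and by Fubini's theorem it is a null set. So almost surely the family $v_t+\chi(t)b$ misses every $Y$, and therefore misses $\mathcal D_\m$.

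Taking $\chi=1$ proves (iii). For (ii) take $P=(0,1)$ and $\chi(t)=t(1-t)$. The complement of $\mathcal S_\tau$ is covered by the sets $\mathcal D_\m$ with $m_\tau\ge2$ and all other entries zero. For these types $c(\m)\ge2$, so the perturbed path almost surely misses all of them. Applying this to a segment shows that $\mathcal S_\tau$ is path connected.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gs}]
The potentials considered form an open set. For each of them the ground state energy is a level of every spin sector in which it is attained. Density therefore follows from Theorem \ref{conn}(i), and openness from the continuity of the min-max values in each sector.
\end{proof}

\section{Appendix A: Derivatives of averaging functions}

The lemma in this appendix holds for any analytic function. It lets us replace the gradient of $G$ by derivatives of higher order.

\begin{Lm}\label{jac}
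Let $G$ be real-analytic near $0$ in a Banach space, with $G(0)=0$. Let $u_1,u_2,\dots$ have dense span, and let $\mathcal F$ be the set of integer polynomials in $G$ and its iterated derivatives in these directions. Suppose that there is a largest $d\ge0$ for which some $f_1,\dots,f_d\in\mathcal F$ vanish at $0$ and the matrix $(\partial_if_b(0))$ has rank $d$. Then, for such functions, $G$ vanishes on $\{f_1=\dots=f_d=0\}$ near $0$.
\end{Lm}

\begin{proof}
Renumber so that $\det(\partial_af_b(0))_{a,b\le d}\ne0$. For $i>d$ define a vector field $\xi_i$ by
\[
\xi_i\phi=\det\frac{\partial(f_1,\dots,f_d,\phi)}{\partial(u_1,\dots,u_d,u_i)} .
\]
It maps $\mathcal F$ into itself and annihilates $f_1,\dots,f_d$. If $\phi\in\mathcal F$ vanishes at $0$, then so does $\xi_i\phi$, by the maximality of $d$. By induction, all iterated derivatives of $G$ along the $\xi_i$ vanish at $0$.

Parametrize the span of $u_1,\dots,u_n$ by $\R^n$. Near the origin, $\xi_{d+1},\dots,\xi_n$ form a frame of the manifold $\{f=0\}$ in $\R^n$. Hence the restriction of $G$ to this manifold has zero Taylor series.

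For small $b$ let $\sigma(b)\in\R^d$ be the small solution of $f(b+\sum\sigma_au_a)=0$. The Taylor coefficients at $0$ of the analytic function $b\mapsto G(b+\sum\sigma_a(b)u_a)$ are continuous multilinear forms which vanish on the span of the $u_i$. So this function vanishes near $0$. On $\{f=0\}$ it coincides with $G$.
\end{proof}

\section{Appendix B: Examples}

Let $N=2$ and $v=\min\{|x|^2,M\}$ with $M$ large. The operator $-\Delta+v$ has a positive radial ground state $\phi_0$. Its next eigenvalue is threefold, with eigenfunctions $\phi_a=x_a\,\varphi(|x|)$, $a=1,2,3$.

\medskip

\noindent{\it Particles without interaction:} If $W$ is omitted, the functions $\phi_0\otimes\phi_a\pm\phi_a\otimes\phi_0$ have the same energy. The symmetric and the antisymmetric sector thus have a level in common. The same construction works for all potentials near $v$, so Theorem \ref{conn}(i) and Theorem \ref{main} fail.

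\medskip

\noindent{\it A degeneracy of codimension five:} Without $W$, the lowest antisymmetric level has the basis $\phi_0\wedge\phi_a$. The matrix of a perturbation $b$ in this basis is
\[
\int b\,(\phi_a\phi_{a'}+\delta_{aa'}\phi_0^2),\qquad 1\le a,a'\le3 .
\]
The six functions in the integrand are linearly independent. Indeed, evaluation at $x=0$ shows that a symmetric matrix giving a relation has trace zero, and it then defines a vanishing quadratic form.

Now add $\alpha W$ with $\alpha>0$ small. By rotation invariance the level stays threefold, and by continuity the matrices of perturbations $b\in C_c^\infty$ still fill the space of symmetric $3\times3$ matrices. A dilation turns this operator into $\alpha^2H(\alpha^{-2}v(\cdot/\alpha))$. The implicit function theorem, applied to the Schur complement, shows that the potentials near $\alpha^{-2}v(\cdot/\alpha)$ for which this level stays threefold form a submanifold of $\mathcal V$ of codimension exactly five. This is the value given by Theorem \ref{main}.

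\end{document}
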